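\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Poi}{\mathsf{Poisson}}
\newcommand{\Need}{\mathsf{Need}}
\newcommand{\tF}{\widetilde F}

\title{Exact Sampling Sketches for\\ Concave Sublinear Functions of Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to sample the keys of an unaggregated dataset in proportion to a concave sublinear function $f$ of their frequencies, using a sketch about as large as the sample. Cohen and Geri gave composable sketches that do this approximately and lose a constant factor in variance. Pettie and Wang removed the loss for \emph{soft} concave sublinear (Bernstein) functions, a class that excludes capping. We remove it for every concave sublinear function. For integer data, our main result is a one-pass composable sketch of expected size $O(k)$ words that returns $k$ independent samples with exactly the right probabilities and never fails. It also gives unbiased estimates that meet the variance bound for sampling from aggregated data. We obtain exact samples without replacement from $O(k)$ words as well, in one streaming pass or in two composable passes. Finally, we give a perfect sampler of $O(\log n)$ bits for a function that is not Bernstein, which refutes a conjecture of Pettie and Wang.
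\end{abstract}

\section{Introduction}
A dataset is a collection of \emph{elements} $(x,\Delta)$, each with a key $x$ and a value $\Delta>0$. The elements of a key may be spread over a stream or over many machines, and the sum of their values is the \emph{frequency} $\nu_x$. Given a function $f$, we want a sample in which $x$ has weight $f(\nu_x)$, and we want to estimate statistics $\sum_x L_xf(\nu_x)$ from it. We write $F=\sum_x f(\nu_x)$.

With a table of all frequencies, one can sample with probability proportional to size and without replacement (PPSWOR) \cite{Rosen}. A sample with size parameter $k$ then gives unbiased per-key estimates with
\begin{equation}\label{eq:gold}
\Var\big[\widehat{f(\nu_x)}\big]\le \frac{f(\nu_x)F}{k-2}.
\end{equation}
The table is often too large to build. The goal is to replace it by a sketch of size $O(k)$ that is \emph{composable}, meaning that sketches of separate parts of the data can be merged. The factor by which a sketch exceeds \eqref{eq:gold} is its \emph{overhead}.

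\paragraph{Concave Sublinear Functions.}
These are the concave nondecreasing functions with $f(0)=0$. They are mixtures of the cap functions $\min\{T,\nu\}$, and include weights such as $\min\{T,\nu^{3/4}\}$. Mixtures of the smooth functions $1-e^{-t\nu}$ form the subclass of \emph{soft} functions, which contains $\nu^p$ for $p\le1$ and $\ln(1+\nu)$.

Cohen and Geri \cite{CG} gave a composable sketch of expected size $O(k)$ for soft functions. Its estimates need a second pass and have overhead $4/(1-\varepsilon)^2$. They handle other concave functions through a soft approximation, which raises the overhead bound above $10$. Pettie and Wang \cite{PW} later sampled soft functions exactly, with two words per sample. For a cap, their sketch still has to use an approximation, which distorts weights by a factor of up to $1-1/e$.

\paragraph{Our Contribution.}
We obtain exact samples and overhead $1$ for \emph{all} concave sublinear functions. Table~\ref{tab} gives a comparison.

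\begin{table}[t]\centering\small
\begin{tabular}{llcclc}\toprule
 & Functions & Composable & Passes & Sample & Overhead\\\midrule
\cite{CG} & soft & yes & 2 & approximate & $4/(1-\varepsilon)^2$\\
\cite{CG} & all & yes & 2 & approximate & $>10$\\
\cite{PW} & soft & yes & 1 & exact, either kind & 1\\\midrule
Theorem~\ref{thm:wor}(a) & all & no & 1 & exact, either kind & 1\\
Theorem~\ref{thm:wor}(b) & all & yes & 2 & exact, either kind & 1\\
Theorem~\ref{thm:main} & all & yes & 1 & exact, with replacement & 1\\\bottomrule
\end{tabular}
\caption{Guarantees of sketches of expected size $O(k)$ words. Passes include those needed for estimation. ``Either kind'' means with or without replacement.}\label{tab}
\end{table}

Our main result, Theorem~\ref{thm:main}, is a sketch that is composable, exact and one-pass at the same time. For keys in $[n]$ and integer frequencies at most $N$, it takes $O(k\log(nN))$ bits in expectation, with a constant that does not depend on $f$. When $N$ is polynomial in $n$, this is the order of the space needed to write down $k$ keys.

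The sketch samples by a soft function and corrects by rejection. The difficulty is that the acceptance probability depends on the frequency of the proposed key, which the sketch does not know. We write this probability as a Fourier integral and estimate one random component $\xi$. The kink of a cap gives $\xi$ a density of order $\xi^{-2}$. We estimate component $\xi$ with a composable table of $O(|\xi|)$ \emph{bits} and a few words, so the average cost is $O(\log N)$ bits.

Theorem~\ref{thm:main} samples with replacement. Theorem~\ref{thm:wor} gives exact PPSWOR samples, for real values, with a much simpler sketch that holds at most $4k$ records in expectation. It needs either a sequential stream or the second composable pass that \cite{CG} also uses. We do not obtain a PPSWOR sample of $k>1$ keys in a single composable pass.

Pettie and Wang \cite{PW} conjectured that soft functions are the only ones that have $O(\log n)$-bit samplers with additive error $1/\mathrm{poly}(n)$. The theorems above bound the size only in expectation. Theorem~\ref{thm:bits} gives a counterexample with a worst-case size bound.

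Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:probes} the PPSWOR sketches. Section~\ref{sec:counter} presents a building block, the \emph{graded counter}. Section~\ref{sec:main} uses it to prove the main theorem. The counterexample is in Section~\ref{sec:bits}.

\paragraph{Related Work.}
Sample and hold \cite{GM} starts counting a key once it has been sampled. Cohen \cite{Cap} extended it to cap statistics, with a constant overhead, and gave unbiased estimators in terms of $f$ and $f'$. The acceptance rule of our streaming sketch is an instance of that estimator. Jayaram, Woodruff and Zhou \cite{JWZ} obtained exact samples by a rejection step that depends on such a count. Their sampler may fail, and its size grows with $\sum_x\nu_x/F$, which can be polynomial for caps. Woodruff, Xie and Zhou \cite{WXZ} sample by a cap $T$ in turnstile streams with $O(T\log^2n)$ bits. Cohen, Pagh and Woodruff \cite{CPW} treat $\ell_p$ sampling without replacement, with polylogarithmic overhead in space.

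Our proposals use the combination of per-key hashing and per-element exponential variables from \cite{HLL,CG,PW}. Signed transforms appear in \cite{HLL} as a way to approximate caps, and complex exponentials of linear sketches are used for moment estimation in \cite{PW2}. Graded counters are in the spirit of Morris counters \cite{Morris}. Lemma~\ref{lem:recip} is a nonadaptive Bernoulli factory \cite{KO,NP}, built from the Poisson estimator of \cite{BPRF}. Section~\ref{sec:bits} uses a variant of the Bloom filter \cite{Bloom}.

\section{Preliminaries}\label{sec:prelim}
As in \cite{CG,PW}, all parties share a random oracle, and each also has fresh random numbers. The data and the order of merges do not depend on the randomness. We allow exact real arithmetic within an operation and measure the size of a sketch between operations. We do not bound running time. A key is \emph{active} if $\nu_x>0$, and we assume $F>0$.

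\subsection{Concave Sublinear Functions}
Every concave nondecreasing $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ has a representation
\begin{equation}\label{eq:rep}
f(\nu)=a_0\nu+\int_{(0,\infty]}\min\{1,t\nu\}\,a(dt)\qquad(\nu>0),
\end{equation}
with $a_0\ge0$ and a nonnegative measure $a$. A function is \emph{soft} if it has such a representation with $1-e^{-t\nu}$ in place of $\min\{1,t\nu\}$. The two kernels are related by the function
\begin{equation}\label{eq:g}
g(w):=\frac{\min\{1,w\}}{1-e^{-w}}-1\in[0,0.6],\qquad g(0)=g(\infty)=0 .
\end{equation}

\subsection{Sampling and Estimation Using Poisson Processes}
\begin{definition}
An \emph{$f$-process} is a Poisson process of pairs $(x,s)$, with $s>0$, in which key $x$ has intensity $f(\nu_x)\,ds$. We call $s$ the \emph{seed} and order points by their seeds.
\end{definition}
The keys of successive points are independent, and each equals $x$ with probability $f(\nu_x)/F$. They are independent of the seeds, whose gaps are independent $\Exp(F)$ variables. The lowest seeds of the keys are independent $\Exp(f(\nu_x))$ variables, so the first $k$ \emph{distinct} keys form a PPSWOR sample \cite{Rosen}. The following standard estimator does not need the frequencies.

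\begin{lemma}\label{lem:est}
Let $k\ge3$. Let $\tau$ be the $k$-th seed of an $f$-process, and let $K_x$ be the number of earlier points with key $x$. The estimates $K_x/\tau$ of $f(\nu_x)$ are unbiased and uncorrelated, and have variance $f(\nu_x)F/(k-2)$.
\end{lemma}
\begin{proof}
Let $q_x=f(\nu_x)/F$. The counts are multinomial and independent of $\tau$, with $\E K_x=(k-1)q_x$ and $\E[K_xK_y]=(k-1)(k-2)q_xq_y+(k-1)q_x\mathbf 1[x=y]$. Multiply by $\E\tau^{-1}=F/(k-1)$ and $\E\tau^{-2}=F^2/((k-1)(k-2))$, respectively.
\end{proof}

We use the marking and thinning properties of a Poisson process $\Pi$ with intensity $\lambda$, and two formulas \cite{LP}. The Mecke formula says that $\E\sum_{p\in\Pi}H(p,\Pi\setminus\{p\})=\int\E H(p,\Pi)\,\lambda(dp)$ for $H\ge0$. The product formula says that $\E\prod_{p\in\Pi}v(p)=\exp(-\int(1-v)\,d\lambda)$ for finite $\lambda$ and $|v|\le1$.

\section{PPSWOR Sampling by Probes}\label{sec:probes}
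\begin{theorem}\label{thm:wor}
For every concave sublinear $f$ and $k\ge1$ there are
\begin{enumerate}
\item[(a)] a one-pass streaming sketch, and
\item[(b)] a two-pass scheme in which both passes are composable,
\end{enumerate}
that return the first $k$ points of an $f$-process, as well as its first $k$ distinct keys with their lowest seeds (all active keys if there are fewer). At any fixed time the sketch holds at most $4k$ records in expectation, and at most $8k+8\ln(1/\delta)$ with probability $1-\delta$. A record is a key and $O(1)$ numbers.
\end{theorem}
Thus both give an exact PPSWOR sample and, by Lemma~\ref{lem:est}, overhead $1$. For $m$ elements, a union bound shows that the size stays $O(k+\log(m/\delta))$ throughout with probability $1-\delta$.

The oracle gives each key a Poisson process of \emph{probes} $(s,t,u)$, with $u\in[-1,1]$ and intensity $ds\,a(dt)\,du$. A probe is \emph{sure} if $u\le0$. An element $(x,\Delta)$ draws a fresh $Y\sim\Exp(t)$ for each probe of $x$ and \emph{triggers} the probe if $Y<\Delta$. For the linear term of \eqref{eq:rep}, the element also generates new sure, triggered probes of $x$ with intensity $a_0\Delta\,ds$. The triggered probes have intensity at most $2F\,ds$.

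A probe $p$ in a set $P$ is \emph{needed} if one of the following holds:
\begin{enumerate}
\item[(i)] fewer than $k$ sure probes of $P$ precede $p$;
\item[(ii)] no sure probe of the same key precedes $p$, and fewer than $k$ keys have a sure probe that precedes $p$.
\end{enumerate}
Let $\Need(P)$ be the set of needed probes.

\begin{lemma}\label{lem:need}
A probe of $P$ that is not needed in $P$ is not needed in any superset. Moreover, $\Need(\Need(P)\cup Q)=\Need(P\cup Q)$.
\end{lemma}
\begin{proof}
The first claim is immediate, and it gives the inclusion $\supseteq$. Conversely, suppose that $p$ is not needed in $P\cup Q$. The failure of (i) is witnessed by the first $k$ sure probes. If at least $k$ keys have a sure probe before $p$, the failure of (ii) is witnessed by the first sure probes of the first $k$ such keys. Otherwise it is witnessed by the first sure probe of the key of $p$. All these witnesses are needed in $P\cup Q$, so they lie in $\Need(P)\cup Q$.
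\end{proof}

\begin{algorithm2e}[t]\caption{PPSWOR Sampling by Probes}\label{alg:probes}
\DontPrintSemicolon
\tcp{Process element $(x,\Delta)$ into the stored set $P$}
Add $\Delta$ to the count $c$ of each stored probe of $x$\;
Insert each triggered probe that is not in $P$, with count $c=\Delta-Y$\;
$P\gets\Need(P)$\;
\tcp{Merge (two-pass version, which does not use counts)}
$P\gets\Need(P_1\cup P_2)$\;
\tcp{Produce the sample}
Accept every sure probe of $P$\;
Streaming version: accept any other probe if $u<tc<1$\;
Two-pass version: compute $\nu_x$ for the stored keys, and accept any other probe if $u<g(t\nu_x)$\;
\Return{the first $k$ accepted probes, and the first $k$ distinct keys among accepted probes}
\end{algorithm2e}

\begin{proof}[Proof of Theorem~\ref{thm:wor}]
Consider Algorithm~\ref{alg:probes}. By Lemma~\ref{lem:need} it stores exactly the needed triggered probes. In a stream, each of them has been stored since it was first triggered.

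Apply the acceptance rule to all triggered probes, stored or not. Fix $x$ and $t$, and let $w=t\nu_x$. In the two-pass version, accepted probes have intensity $(1-e^{-w})(1+g(w))=\min\{1,w\}$ with respect to $ds\,a(dt)$. In the streaming version, memorylessness shows that $tc$ is distributed as $w-Z$ with $Z\sim\Exp(1)$, where the probe is triggered if $Z<w$. The intensity is then
\[
1-e^{-w}+\int_0^{\min\{1,w\}}v\,e^{-(w-v)}\,dv=\min\{1,w\}.
\]
For $t=\infty$ only sure probes are accepted, and the intensity is $1$. The decisions are independent across probes. Adding the linear term, we see that the accepted probes form an $f$-process. Sure probes are accepted, so the first $k$ accepted probes satisfy (i), and the first accepted probes of the first $k$ distinct keys satisfy (ii). The output is therefore correct.

To bound the size, scan the triggered probes in order. Whether a probe is needed depends on its key and on the earlier probes. Given these, it is sure with probability at least $1/2$. Fewer than $2k$ needed probes are sure. Hence the size is stochastically at most the number of fair coin flips required for $2k$ heads. That number has mean $4k$. By Hoeffding's inequality it exceeds $j\ge8k$ with probability at most $e^{-j/8}$.
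\end{proof}

\section{Graded Counters}\label{sec:counter}
The counts of Algorithm~\ref{alg:probes} cannot be merged, because a part of the data may never trigger a probe that another part stores. This section describes the structure that replaces them. It summarizes a sum $w$ of nonnegative weights in few bits, and gives a bounded unbiased estimate of $e^{zw}$.

Fix constants $0<\gamma<1$ and $0<\eta\le1/12$ with $\eta^2\le2\gamma$. Let $z=-\gamma+i\xi$ for a real $\xi$, and let $R=2^r$ be the least power of two with $R\ge(1+|\xi|)/\eta$. A \emph{graded counter} holds $A_l$ \emph{atoms} at each level $l=r,\dots,2r$. Its \emph{mass} and \emph{value} are
\[
c=\sum_lA_l2^{-l},\qquad W=\prod_l(1+z2^{-l})^{A_l}.
\]
Each counter comes with a \emph{budget} $U\ge0$, which is independent of the coins of the counters. Budgets add when counters are merged. The \emph{quota} of level $l<2r$ is $Q_l=\lfloor U(2^l/R)^{3/2}\rfloor$. The operations are given in Algorithm~\ref{alg:counter}.

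\begin{algorithm2e}[t]\caption{Graded Counter}\label{alg:counter}
\DontPrintSemicolon
\tcp{Create a counter for weight $w$}
Draw $A_{2r}\sim\Poi(R^2w)$, leave the other levels empty, and compact\;
\tcp{Merge two counters}
Add the vectors $(A_l)$, add the budgets, and compact\;
\tcp{Compact}
\While{some level $l$ has $A_l<Q_l$ and there is an atom at a level $l'>l$}{
Take the least such $l$ and the greatest such $l'$\;
Delete an atom at level $l'$, and with probability $2^{l-l'}$ add one at level $l$\;}
\end{algorithm2e}

\begin{lemma}\label{lem:counter}
Consider a counter with budget $U$, obtained by merging, in any order, counters created for weights that sum to $w$.
\begin{enumerate}
\item[(a)] $\E c=w$ and $\E W=e^{zw}$.
\item[(b)] If $U\le1$ then $|W|\le1+\eta$.
\item[(c)] Let $u=\min\{1,U+R^{-2}\}$. There is a number $\theta\ge u^{2/3}/(4R)$, determined by $U$ and $R$, with the following property. If the counter is nonempty, then
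\[
\varphi(c):=\min\{c/\theta,\ r\log_2(1+cR^2)\}\ge1,
\]
and given $U$ the counter can be encoded in $O(\varphi(c))$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
For $l<2r$ we have the invariant $A_l\le U(2^l/R)^{3/2}$. Compaction respects it, and it is preserved by merging because both sides add. Also, $|1+z2^{-l}|^2=1-2\gamma2^{-l}+|z|^24^{-l}$. This is at most $\exp(|z|^24^{-l})$ for every $l$, and at most $1$ for $l=2r$, since $|z|^2\le\eta^2R^2\le2\gamma R^2$. Therefore
\[
|W|^2\le\exp\Big(U|z|^2R^{-2}\sum_{j\ge0}2^{-j/2}\Big)\le e^{4\eta^2U}.
\]
This proves (b) and shows that $W$ is integrable.

At creation, $\E(1+z/R^2)^{\Poi(R^2w)}=e^{zw}$. Adding two independent counters multiplies their values. A compaction step replaces a factor $1+z2^{-l'}$ by a factor of mean $1+2^{l-l'}z2^{-l}=1+z2^{-l'}$, and each atom takes part in at most $r$ steps. The same argument applies to the mass. This proves (a).

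For (c), let $l_0$ be the least level with a positive quota, or $2r$ if there is none, and set $\theta=2^{-l_0}$. If $l_0=r$ then $\theta=1/R$. Otherwise $Q_{l_0-1}=0$, which gives $\theta>U^{2/3}/(2R)$, and we also have $\theta\ge R^{-2}$. In both cases $\theta\ge u^{2/3}/(4R)$.

By the invariant, the levels before $l_0$ are empty. Let $l_0+J$ be the greatest occupied level. After compaction, all levels before it meet their quotas. Thus $c\ge\theta\ge R^{-2}$, and so $\varphi(c)\ge1$. If $J\ge1$, level $l_0+J-1$ holds at least $\frac12 2^{3(J-1)/2}$ atoms, so $c\ge\frac12 2^{(J-1)/2}\theta$. Hence $J=O(\log(2c/\theta))$. Each of the $J+1$ counts is at most $2^Jc/\theta$, so Elias codes take $O(\log^2(2c/\theta))=O(c/\theta)$ bits. There are also at most $r+1$ counts, each at most $cR^2$, which gives the other bound.
\end{proof}

\section{A One-Pass Composable Sampling Sketch}\label{sec:main}
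\begin{theorem}\label{thm:main}
Let $f$ be concave sublinear. Suppose that keys lie in $[n]$, values are positive integers, and frequencies are at most a known $N\ge2$. For every $k\ge1$ there is a composable sketch that, after one pass and any order of merges, returns the first $k$ points of an $f$-process. In particular:
\begin{enumerate}
\item It never fails, and it returns $k$ independent keys, each equal to $x$ with probability exactly $f(\nu_x)/F$.
\item For $k\ge3$ it gives nonnegative, unbiased and uncorrelated estimates with
\[
\Var\big[\widehat{f(\nu_x)}\big]=\frac{f(\nu_x)F}{k-2}.
\]
\end{enumerate}
The expected size of the sketch at any fixed time is $O(k\log(nN))$ bits, with an absolute constant.
\end{theorem}

It suffices to produce the first point. We then run $k$ independent copies, use their seeds as successive gaps, and apply Lemma~\ref{lem:est}.

On $\{0,\dots,N\}$ we can write $f(\nu)=\sum_{T=1}^N\alpha_T\min\{1,\nu/T\}$ with $\alpha_T\ge0$. Indeed, take $\alpha_T=T(d_T-d_{T+1})$, where $d_T=f(T)-f(T-1)$ for $T\le N$ and $d_{N+1}=0$. Let $\Lambda$ be the measure that puts mass $\alpha_T$ at $\nu_x/T$, for every active $x$ and every $T$. Then
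\[
F=\int\min\{1,w\}\,\Lambda(dw),\qquad \tF:=\int(1-e^{-w})\,\Lambda(dw)\ge F/1.6 .
\]

We use two analytic lemmas, which are proved in Appendix~\ref{app:analytic}. The first expresses the function $g$ of \eqref{eq:g} through the quantities that graded counters estimate. The second removes an unknown factor from an estimate.

\begin{lemma}\label{lem:fourier}
There are an absolute constant $\gamma\in(0,1)$ and a function $\Phi:\mathbb R\to\mathbb C$ such that $\|\Phi\|_1\le0.95$, $|\Phi(\xi)|=O(1/(1+\xi^2))$, and
\[
g(w)=\int\Phi(\xi)\,e^{(-\gamma+i\xi)w}\,d\xi\qquad\text{for all }w\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lem:recip}
There is an absolute constant $C$ such that, for each $0<\eta\le1/12$, there is a randomized procedure with the following properties. It first chooses a number $M$, with $\E M<\infty$. It then reads $M$ independent copies of a complex random variable of modulus at most $2$, and outputs $Z$ with $|Z|\le1+C\eta$. If the variable has mean $\kappa$ with $|\kappa-1|\le3\eta$, then $\E Z=1/\kappa$.
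\end{lemma}

We fix this $\gamma$, and a constant $\eta\le1/12$ with $\eta^2\le2\gamma$ and $0.95(1+\eta)(1+C\eta)\le0.98$.

\subsection{The Table for One Fourier Component}
Fix $\xi$ with $|\xi|\le N$, and let $z$, $R$ and $r$ be as in Section~\ref{sec:counter}. The oracle gives each key $x$ three independent Poisson processes of probes $(s,T)$. The processes of \emph{color} $0$ and color $1$ each have intensity $\alpha_T\,ds$. The \emph{control} process has intensity $\eta\alpha_T\,ds$. The \emph{weight} of a probe is $\nu_x/T$.

For $j\in\mathbb Z$, \emph{scale} $j$ is the interval of seeds $(2^j,2^{j+1}]$. We cut it into $R$ \emph{cells} of equal length. A \emph{table} stores:
\begin{itemize}
\item the \emph{leader}, which is the triggered colored probe with the lowest seed $s^*$;
\item a control count $h_j$ for each scale;
\item a graded counter for each cell and each color, with budget $U_j=h_j/R^2$ in scale $j$.
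\end{itemize}
Algorithm~\ref{alg:table} maintains the table. Only finitely many of the stored counts are nonzero. Since $s^*$ can only decrease, a discarded scale is never used again. For the analysis we may therefore imagine that all scales are kept.

\begin{algorithm2e}[t]\caption{Table for Component $\xi$}\label{alg:table}
\DontPrintSemicolon
\tcp{Table of one element $(x,\Delta)$; all draws are fresh and independent}
Trigger each colored probe $(s,T)$ of $x$ with probability $1-e^{-\Delta/T}$, and record the leader\;
For each control probe $(s,T)$ of $x$, add $\Poi(R^2\Delta/T)$ to the count of its scale\;
For each cell and color, create a counter for the weight $\sum\Delta/T$, summed over all probes of $x$ with that cell and color, triggered or not\;
\tcp{Merge two tables}
Keep the lower leader, add the control counts, and merge corresponding counters\;
\tcp{After either operation}
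Discard the scales $j$ with $2^j\ge s^*$\;
\end{algorithm2e}

Let $x^*$ and $T^*$ be the key and the parameter of the leader, and let $j^*$ be its scale. The cell of $s^*$ has two counters. The \emph{signal} $V$ is the value of the one with the leader's color, and the \emph{mirror} $V'$ is the value of the other. If $U_{j^*}>1$ we set $V=V'=0$ instead. The next lemma says that the other probes multiply the mean of the signal by a factor that does not depend on the leader, and that the mirror measures this factor.

\begin{lemma}\label{lem:table}
We have $s^*\sim\Exp(2\tF)$ and
\begin{equation}\label{eq:leader}
\Pr[x^*=x,\ T^*=T]=\alpha_T(1-e^{-\nu_x/T})/\tF .
\end{equation}
Moreover $|V|,|V'|\le1+\eta$. There is a number $\kappa$, determined by $\xi$ and the frequencies, such that $|\kappa-1|\le3\eta$ and
\[
\E[V\mid x^*,T^*]=\kappa\,e^{z\nu_{x^*}/T^*},\qquad \E V'=\kappa .
\]
\end{lemma}
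\begin{proof}
A colored probe of weight $w$ is triggered by some element with probability $1-e^{-w}$, independently of the other probes. This gives the law of the leader, and shows that $s^*$ is independent of its key, parameter and color. The bound on $|V|$ and $|V'|$ is Lemma~\ref{lem:counter}(b).

Condition on all probes, triggers and control draws. By Lemma~\ref{lem:counter}(a), the value of a counter has mean $\prod_pe^{zw_p}$, where $p$ ranges over its probes and $w_p$ is the weight of $p$.

Now condition only on the leader, with $s^*=s$ in the cell $(s_-,s_+]$ of scale $j$. By the Mecke formula, the remaining probes of each color form a Poisson process. Its intensity is $e^{-w}\Lambda(dw)\,ds'$ for seeds $s'<s$, and $\Lambda(dw)\,ds'$ for $s'>s$. This law is the same for both colors and depends on the leader only through $s$. By the product formula, the remaining probes contribute to either counter a factor of mean
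\[
\kappa(s)=\exp\Big(-\int(1-e^{zw})\big[(s-s_-)e^{-w}+(s_+-s)\big]\Lambda(dw)\Big).
\]
The count $h_j$ is independent of the colored probes. So the stated identities hold with $\kappa=\E\big[\kappa(s^*)\mathbf 1[U_{j^*}\le1]\big]$.

The exponent in $\kappa(s)$ has nonpositive real part. We have $|1-e^{zw}|\le2\eta R\min\{1,w\}$ and $s_+-s_-\le s/R$. Hence $|\kappa(s)-1|\le2\eta sF$. A control probe of weight $w$ adds $w$ to $U_j$ in expectation. Since $\min\{1,\cdot\}$ is concave and subadditive,
\[
\Pr[U_j>1]\le\E\min\{1,U_j\}\le\eta2^j\int\min\{1,w\}\,\Lambda(dw)\le\eta sF .
\]
Therefore $|\kappa-1|\le3\eta F\,\E s^*=3\eta F/(2\tF)\le3\eta$.
\end{proof}

\begin{lemma}\label{lem:size}
The expected size of a table is $O(R+r^3\log N+\log n)$ bits.
\end{lemma}
The proof is deferred to Appendix~\ref{app:size}.

For $|\xi|>N$ we use an \emph{exact table} instead. It stores the leader, and the frequency of every active key that has a colored probe with seed at most $s^*$. A key that qualifies after a merge has its frequency stored in each part in which it is active. So exact tables are composable, and they know $\nu_{x^*}$. We have $\sum_T\alpha_T=f(N)\le Nf(1)$, and every active key contributes at least $f(1)$ to $F$. The expected number of colored probes of active keys that precede the leader is therefore at most
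\begin{equation}\label{eq:before}
2\,\E s^*\cdot\Lambda((0,\infty))\le NF/\tF\le1.6N .
\end{equation}
In either kind of table we store the leader as a key and an index into the probes of that key. By \eqref{eq:before} this takes $O(\log(nN))$ bits in expectation, and an exact table takes $O(N\log(nN))$ bits in expectation.

\subsection{Generating a Sample from the Sketch}
A \emph{trial} draws the following from the oracle before any data is seen: a component $\xi$ with density $|\Phi|/\|\Phi\|_1$, a uniform $u\in[0,1]$, and the random choices of Lemma~\ref{lem:recip}, including $M$. Let $b=\|\Phi\|_1\Phi(\xi)/|\Phi(\xi)|$.
\begin{itemize}
\item If $|\xi|\le N$, the trial maintains $1+M$ independent tables for $\xi$. The first gives $x^*$, $T^*$ and $V$. The mirrors of the others give $Z$ by Lemma~\ref{lem:recip}. We set $Y=bVZ$.
\item If $|\xi|>N$, the trial maintains one exact table, and we set $Y=b\,e^{z\nu_{x^*}/T^*}$.
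\end{itemize}
The trial also maintains one more independent leader, whose seed $\sigma\sim\Exp(2\tF)$ is its \emph{clock}. The trial \emph{succeeds with key} $x^*$ if $u\le(1+\operatorname{Re}Y)/2$.

In both cases $|Y|\le0.98$, so a trial with $u\le0.01$ succeeds on every dataset. The sketch maintains independent trials up to and including the first one with $u\le0.01$. It outputs the key of the first successful trial. The output seed is the sum of the clocks up to and including that trial.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All parts of the sketch are composable. Given $\xi$, the variable $Z$ is independent of the first table. So Lemmas~\ref{lem:recip} and~\ref{lem:table} give
\[
\E[Y\mid\xi,x^*,T^*]=b\,e^{z\nu_{x^*}/T^*},
\]
which also holds for $|\xi|>N$. The law \eqref{eq:leader} does not depend on $\xi$. Averaging over $\xi$ with Lemma~\ref{lem:fourier}, we get $\E[Y\mid x^*,T^*]=g(\nu_{x^*}/T^*)$. A trial therefore succeeds with key $x$ with probability
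\[
\sum_T\frac{\alpha_T(1-e^{-\nu_x/T})}{\tF}\cdot\frac{1+g(\nu_x/T)}2=\frac{f(\nu_x)}{2\tF}.
\]
In an infinite sequence of trials, the partial sums of the clocks form a Poisson process of rate $2\tF$, independent of the outcomes. So the successes form an $f$-process. Its first point comes from a trial that the sketch maintains, and this point is the output.

It remains to bound the size. The density of $\xi$ is $O(1/(1+\xi^2))$, and $R=O(1+|\xi|)$. Hence
\[
\E\big[R\,\mathbf 1[|\xi|\le N]\big]=O(\log N),\qquad \E r^3=O(1),\qquad \Pr[|\xi|>N]=O(1/N).
\]
The number $M$ is independent of $\xi$ and has constant mean. By Lemma~\ref{lem:size} and the bound for exact tables, a trial takes $O(\log(nN))$ bits in expectation. The expected number of trials is $100$, and whether a trial is maintained depends only on earlier trials. So one copy of the sketch takes $O(\log(nN))$ bits in expectation.
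\end{proof}

\section{Worst-Case Size Beyond Soft Functions}\label{sec:bits}
Let $G(\nu)=2-(2+\nu)e^{-\nu}$. Then $G'(\nu)=(1+\nu)e^{-\nu}$ and $-G''(\nu)=\nu e^{-\nu}$, so $G$ is concave sublinear. It is not soft, because $-f''$ is nonincreasing for every soft $f$. The next theorem therefore refutes the conjecture of \cite{PW} described in the introduction.

\begin{theorem}\label{thm:bits}
Fix $c\ge1$. Consider streams of at most $n^c$ elements, with keys in $[n]$ and real values at least $n^{-c}$. There is a sketch that always has $O(\log n)$ bits and always outputs a key. Its output is within total variation distance $n^{-c}$ of the distribution $G(\nu_x)/\sum_yG(\nu_y)$.
\end{theorem}
\begin{proof}
We first describe an ideal process. Each key has a rate-$2$ Poisson process of probes, and an element $(x,\Delta)$ gives each probe of $x$ a $\Poi(\Delta)$ number of \emph{hits}. Each probe has a fair coin. It is accepted at its first hit on heads, and at its second hit on tails. The accepted probes of a key of frequency $\nu$ have rate $(1-e^{-\nu})+(1-e^{-\nu}-\nu e^{-\nu})=G(\nu)$. So the key of the lowest accepted probe has the required law.

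The sketch stores the lowest accepted probe, whose seed we denote by $s^*$, and $M=\Theta(\log n)$ registers that are initially $\infty$. The oracle assigns each probe a uniformly random register. We handle the hits of an element in increasing order of seed, ignoring those whose seed is not below the current $s^*$. For a hit on a probe with seed $s$, let $l=\lfloor\log_2s\rfloor$, and let $q$ be the fraction of registers whose value is at most $l$.
\begin{enumerate}
\item If $q>1/2$, abort.
\item If the probe's register is at most $l$, accept the probe.
\item Otherwise accept it with probability $(1/2-q)/(1-q)$. If it is not accepted, set its register to $l$.
\end{enumerate}
After each element we reset the registers that exceed $\lfloor\log_2s^*\rfloor$ to $\infty$, and store the others as unary offsets from that number. The lowest accepted probe is stored as a key and an index. We also abort if the state exceeds its $O(\log n)$ bits. After an abort the output is arbitrary.

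Condition on all seeds and hits. When the first hit of a probe is handled, its register index is independent of the past. So it is accepted with probability $q+(1-q)\frac{1/2-q}{1-q}=\frac12$. We use this decision as its coin in the ideal process, and give independent coins to all other probes. If the probe is not accepted, its register stays at most $l$ for as long as $s<s^*$. So a second hit, if it is handled, leads to acceptance. Thus the sketch follows the ideal process until it aborts.

Fix an element, let $H=\sum_x(1-e^{-\nu_x})$ just after it, and put $S=(2c+3)(\ln n)/H$. The probes that have been hit and show heads have rate $H$. So, except with probability $n^{-2c-3}$, the ideal process has $s^*\le S$ after this element. The number of probes with seed at most $2S$ that have been hit is Poisson with mean $O(\log n)$, and their seeds are uniform. The terms $1+\log_2(2S/s)$ thus have exponential tails. By a Chernoff bound, their sum over these probes is $O(\log n)$, except with probability $n^{-2c-3}$.

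On these events, every hit handled during the element has seed at most $S$. Each register counted in $q$, and each register that is finite after the element, was written by a different one of the probes just counted. Hence $q\le1/2$ if the constant in $M$ is large enough, and the offsets total $O(\log n)$. Finally, $S$ is at most polynomial in $n$. So with probability $1-n^{-2c-3}$ no key has more than polynomially many probes below $S$, and the index fits in $O(\log n)$ bits. A union bound over the elements shows that the sketch aborts with probability at most $n^{-c}$.
\end{proof}

\section{Conclusion}
Every concave sublinear function of the frequencies can be sampled exactly, and estimated with overhead $1$, from a one-pass composable sketch whose expected size is proportional to the sample size. We do not know whether such a sketch can also sample without replacement; our PPSWOR sketches give up either merging or the single pass. The constants in Theorem~\ref{thm:main} are large, and we have not implemented the sketches. It would also be interesting to know whether caps can be sampled with $O(\log n)$ bits in the worst case.

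\appendix
\section{Analytic Proofs Deferred from Section~\ref{sec:main}}\label{app:analytic}
\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
On $[0,1]$ we have $g'(w)=(1-e^{-w}-we^{-w})/(1-e^{-w})^2\in[0,1]$, and so $0\le g\le1/(e-1)<0.6$. For $w>1$ we have $g(w)=1/(e^w-1)\le0.6e^{1-w}$ and $|g'(w)|\le e^{1-w}$. Therefore $\|g\|_2^2\le0.54$ and $\|g'\|_2^2\le1.5$.

For $0\le\gamma<1$, let $g_\gamma(w)=e^{\gamma w}g(w)$ for $w\ge0$, and $g_\gamma(w)=0$ for $w<0$. This function is continuous and piecewise smooth, and it decays exponentially together with its first two derivatives. In particular, $g_\gamma'$ has bounded variation. So $\Phi(\xi)=\frac1{2\pi}\int g_\gamma(w)e^{-i\xi w}\,dw$ is $O(1/(1+\xi^2))$, and Fourier inversion gives the stated formula.

We bound the norm as in Carlson's inequality. For $\beta>0$, Cauchy--Schwarz and Plancherel give
\[
\|\Phi\|_1^2\le\frac\pi\beta\int(\beta^2+\xi^2)|\Phi(\xi)|^2\,d\xi=\frac12\Big(\beta\|g_\gamma\|_2^2+\frac1\beta\|g_\gamma'\|_2^2\Big).
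\]
The best choice of $\beta$ yields $\|\Phi\|_1^2\le\|g_\gamma\|_2\|g_\gamma'\|_2$. At $\gamma=0$ the right side is at most $0.9<0.95^2$. It is continuous in $\gamma$, so a small positive $\gamma$ works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recip}]
Identify $\mathbb C$ with $\mathbb R^2$. Fix a smooth $\chi$ that equals $1$ on the unit disc and is supported in the disc of radius $2$. Let
\[
\psi(\zeta)=(1/\zeta-1)\,\chi\big((\zeta-1)/(3\eta)\big),
\]
so that $1+\psi(\kappa)=1/\kappa$. The function $\psi$ is smooth and compactly supported. Hence $\psi(\zeta)=\int\Psi(\omega)e^{i\langle\omega,\zeta\rangle}\,d\omega$ for a Schwartz function $\Psi$. The norm $\|\Psi\|_1$ does not change when $\psi$ is translated or dilated. The function $v\mapsto\psi(1+3\eta v)=-3\eta v\chi(v)/(1+3\eta v)$ is supported in a fixed disc, and its derivatives of order up to $3$ are $O(\eta)$. So $\|\Psi\|_1=O(\eta)$.

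Draw $\omega$ with density $|\Psi|/\|\Psi\|_1$. Put $\lambda=(1+4|\omega|^2)/2$ and draw $M\sim\Poi(\lambda)$; then $\E M<\infty$. Given the copies $V_1,\dots,V_M$, output
\[
Z=1+e\,\|\Psi\|_1\frac{\Psi(\omega)}{|\Psi(\omega)|}\prod_{j=1}^M\Big(1+\frac{-1+i\langle\omega,V_j\rangle}{\lambda}\Big).
\]
Each factor of the product has squared modulus at most $1-2/\lambda+(1+4|\omega|^2)/\lambda^2=1$. So $|Z|\le1+O(\eta)$. Given $\omega$, the product has mean $\exp(-1+i\langle\omega,\kappa\rangle)$. Thus $\E Z=1+\psi(\kappa)=1/\kappa$.
\end{proof}

\section{The Size Bound Deferred from Section~\ref{sec:main}}\label{app:size}
\begin{proof}[Proof of Lemma~\ref{lem:size}]
The leader was accounted for after \eqref{eq:before}. Recall that $R=O(N)$ and that all weights are at most $N$. Fix a scale $j$, and write
\[
y=2^jF,\qquad B=\min\{1+y,\ yR^2\},\qquad h=h_j .
\]
The scale is kept only if no triggered probe has seed at most $2^j$. This has probability $\exp(-2^{j+1}\tF)\le e^{-y}$ and is independent of the contents of the scale. We bound the expected size of the contents, and then sum over $j$.

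\emph{The budget tracks the weights.} Let $u=\min\{1,(h+1)/R^2\}$, as in Lemma~\ref{lem:counter}(c), and define
\[
X=2^j\int\min\{1,w/u\}\,\Lambda(dw).
\]
Then $X\le y/u\le yR^2$. We claim that $\E X\le4/\eta+y$, so that $\E X=O(B)$.

The shares of the control probes in $h$ sum to at most $1$. By the Mecke formula,
\[
1\ge\eta2^j\int\E\Big[\frac{P_w}{P_w+h}\Big]\Lambda(dw),
\]
where $P_w\sim\Poi(R^2w)$ is independent of $h$, and $0/0=0$. Put $m=h+1$. We have $P_w/(P_w+h)\ge\min\{P_w,m\}/(2m)$. If $P_w$ balls are thrown into $m$ bins, at most $\min\{P_w,m\}$ bins are occupied. So, given $h$,
\[
\E\min\{P_w,m\}\ge m(1-e^{-R^2w/m})\ge\tfrac12\min\{R^2w,m\}.
\]
It follows that $\E\big[2^j\int\min\{1,R^2w/m\}\,\Lambda(dw)\big]\le4/\eta$. The claim follows because $\min\{1,w/u\}\le\min\{1,R^2w/m\}+\min\{1,w\}$.

\emph{The counters.} Let $\Sigma$ be the sum of $\varphi(c)$ over the $2R$ counters of the scale. By Lemma~\ref{lem:counter}(c), the nonempty counters take $O(\Sigma)$ bits. The function $\varphi$ is concave and subadditive. By Lemma~\ref{lem:counter}(a) and Jensen's inequality,
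\[
\E[\Sigma\mid h]\le2\cdot2^j\int\varphi(w)\,\Lambda(dw).
\]
For $w\le u$ we use $\varphi(w)\le(w/u)(u/\theta)\le4Ru^{1/3}(w/u)$. For $w>u$ we use $\varphi(w)=O(r\log N)$. Thus $\E[\Sigma\mid h]=O(RXu^{1/3}+Xr\log N)$. Since $Xu\le y$, we have $Xu^{1/3}\le X^{2/3}y^{1/3}$. Jensen's inequality and the claim now give
\begin{equation}\label{eq:sigma}
\E\Sigma=O\big(R(y^{1/3}+y)+Br\log N\big).
\end{equation}

\emph{Their positions.} Suppose that $m'$ counters are nonempty, so $m'\le\min\{\Sigma,2R\}$. Coding the gaps between them takes $O(m'\log(4R/m'))=O(\sqrt{R\Sigma})$ bits. By \eqref{eq:sigma}, the expectation is
\[
O\big(R(y^{1/6}+y^{1/2})+\sqrt{RBr\log N}\big).
\]

\emph{The control count.} Let $p=\min\{1,yR^2\}$. Then $\Pr[h>0]\le p$ and $\E h\le NyR^2$. By Jensen's inequality, $\E\log(1+h)\le p\log(1+NyR^2/p)=O(B\log N)$.

\emph{The sum over scales.} As $j$ varies, $y$ runs through a geometric progression with ratio $2$. Hence
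\[
\sum_je^{-y}(y^{1/6}+y)=O(1),\qquad \sum_je^{-y}(B+\sqrt B)=O(r).
\]
The contents of the kept scales therefore have expected total size
\[
O\big(R+r^2\log N+\sqrt{Rr^3\log N}\big)=O(R+r^3\log N).
\]
We list the scales in order, from that of the leader down to the lowest nonempty one, at a cost of $O(1)$ further bits each. Scale $j$ is listed only if it is kept and some scale at most $j$ is nonempty. This has probability $O(\min\{e^{-y},yR^2\})$, and these probabilities sum to $O(r)$.
\end{proof}

\end{document}
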